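\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\SetAlgorithmName{Procedure}{Procedure}{List of procedures}
\DontPrintSemicolon
\SetKw{Accept}{accept}
\SetKw{Reject}{reject}
\SetKwFor{Loop}{loop}{}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\owdfa}{\textnormal{\textsc{1dfa}}}
\newcommand{\twdfa}{\textnormal{\textsc{2dfa}}}
\newcommand{\twdfacg}{\textnormal{\textsc{2dfa}+\textsf{cg}}}
\newcommand{\la}{\textnormal{\textsc{1-la}}}
\newcommand{\up}{\mathtt{U}}
\newcommand{\down}{\mathtt{D}}
\newcommand{\stay}{\mathtt{S}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\M}{\mathsf{M}}

\title{A short proof that unary 1-limited automata are concise}
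\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guillon, Prigioniero, and Taheri
that, over a one-letter alphabet, two-way deterministic automata with
common-guess (and hence $1$-limited automata) can be doubly exponentially
smaller than one-way deterministic automata. We keep their witness languages
and their bounds. Our automaton guesses a walk on the integers and checks it
one level at a time, repeating a single kind of pass. It uses three annotation
symbols instead of four, and it turns only at the endmarkers.
\end{abstract}

\section{Introduction}

Devices that recognize the same class of languages may need very different
amounts of space to describe a given member of the class. A striking example is
given by \emph{$1$-limited automata} (\la s), two-way nondeterministic automata
that may overwrite a cell on their first visit to it. They recognize only
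regular languages. Yet Pighizzini and Pisoni~\cite{PP14} proved that converting
them into one-way deterministic finite automata (\owdfa s) has a doubly
exponential cost. In~\cite{GP19}, the same gap was obtained from a weaker
model, the \emph{two-way deterministic automata with common-guess} (\twdfacg).
Such a machine labels its input nondeterministically, and then examines the
labelled word deterministically without writing.

Both results use more than one input letter. For unary languages, a single
exponential gap was proved in~\cite{PP19}, and the existence of a doubly
exponential one was asked in~\cite[Problem~1]{Pig19}. Guillon, Prigioniero, and
Taheri~\cite{GPT25} settled the question with the languages
\[
  \M_n=\{a^{kd}\mid k\geq0,\ 1<d\leq 2^n(n+1)+1\}.
\]
Their main theorem says that $\M_n$ is recognized by a \twdfacg{} with $O(n)$
states and $4$ annotation symbols, while the number of states of its minimum
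\owdfa{} is the product of the primes up to $2^n(n+1)+1$, which
exceeds~$2^{2^nn}$.

Their proof, the only one we know of, starts from the word listing all $n$-bit
numbers in order. It shows that a window of $n+1$ letters determines the next
letter of this word, and therefore its own position. From this it builds an
automaton for the factors of the word, then one for its suffixes, then one for
sequences of suffixes. A further automaton checks that all suffixes in a
sequence begin alike.

\subparagraph{Our results.}
We prove the whole theorem (Theorem~\ref{thm:main}) with a different
annotation, for which one counting argument and one automaton suffice. The
annotation is a closed walk on the integers. We ask that the steps leaving each
level repeat a pattern of at most five letters. The patterns make the number of
visits double from level to level, and each of them carries one bit. The length
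of the walk is then a multiple of the number~$d$ such that these bits, after a
leading~$1$, spell $d+2$ in binary. A level is checked in one left-to-right
pass with a small counter. Since the walk is closed, the pass restores the
counter, so the same states serve for all levels. Unlike in~\cite{GPT25}, there
is no successor relation to verify, no block to delimit, and no separate case
for small divisors. Table~\ref{tbl:comparison} lists what is gained along the
way.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & in~\cite{GPT25} & here\\
\hline
states & $O(n)$ & $O(n)$\\
annotation symbols & $4$ & $3$\\
head reversals & inside the word too & at the endmarkers only\\
bound on the divisor & $2^n(n+1)+1$ & any $K$, with $O(\log K)$ states\\
minimality of the \owdfa & Dirichlet's theorem & Chinese remainder theorem\\
\hline
\end{tabular}
\caption{The two proofs compared.}
\label{tbl:comparison}
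\end{table}

Several ingredients come from earlier work. From~\cite{GPT25} we take the
languages~$\M_n$, the plan of guessing a repeated word of length~$d$, and the
numerical estimate of Lemma~\ref{lem:primorial}. The idea of saving states by
spending a counter and later recovering its value also appears there, where the
recovery is done by moving the head back. Our walks are the classical bracket
words of complete binary trees, with padding. A related doubling sequence, over
an alphabet that grows with~$n$, was used for unary \la s in~\cite{PP19}. Walks
whose exits from each vertex are periodic are known as \emph{rotor
walks}~\cite{GLPZ11}, and chains of rotors are known to count in
binary~\cite{Pro10}.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:walks} defines the
walks and determines their lengths. Section~\ref{sec:gap} builds the automaton
that checks them, computes the size of the minimum \owdfa, and derives the
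theorem.

\section{Preliminaries}
\label{sec:prelim}

We write $\varepsilon$ for the empty word, $|w|$ for the length of a word~$w$,
and $w^+$ for $\{w^k\mid k\geq1\}$. The number with binary digits
$b_h,\dots,b_0$ is denoted by $(b_h\cdots b_0)_2$. The \emph{primorial} $K\#$
is the product of the primes $p\leq K$.

A \emph{two-way deterministic finite automaton} (\twdfa) works on the tape
${\triangleright}\,w\,{\triangleleft}$, where $w$ is the input and
$\triangleright,\triangleleft$ are endmarkers that the head cannot cross. A
partial transition function maps the current state and the scanned symbol to a
new state and a move to the left or to the right. The machine starts in its
initial state on the cell following~$\triangleright$, and accepts by halting
on~$\triangleleft$ in a final state. It is \emph{sweeping}~\cite{Sip80} if the
head changes direction only on the endmarkers.

\subparagraph{Common-guess.}
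We need this feature only for the input alphabet~$\{a\}$. In that case an
annotated letter can be identified with its annotation, and the definition
of~\cite{GPT25} reads as follows.

\begin{definition}
A \emph{unary \twdfacg} with \emph{annotation alphabet}~$\Gamma$ is given by a
\twdfa{} $\mathcal A$ over~$\Gamma$, whose states it shares. It recognizes the
language $\{a^{|w|}\mid \mathcal A\text{ accepts }w\}$.
\end{definition}

A \la{} simulates such a machine with a constant number of extra states, by
writing a guessed~$w$ during its first traversal of the tape.

\subparagraph{Witness languages.}
For an integer $K\geq2$, let
\[
  \Div_K=\{a^{kd}\mid k\geq0,\ 2\leq d\leq K\}.
\]
Thus $\M_n=\Div_{K_n}$, where $K_n=2^n(n+1)+1$.

\section{Doubling walks}
\label{sec:walks}

Let $\Gamma=\{\up,\down,\stay\}$. We read a word $w\in\Gamma^*$ as a walk on
the integers starting from~$0$, in which $\up$ goes up by one, $\down$ goes
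down by one, and $\stay$ stays in place. The word is \emph{closed} if the walk
ends at~$0$. The \emph{level} of a letter is the integer from which that step
is taken. The \emph{trace} $\tau_j(w)$ is the word formed by the letters of
level~$j$, in their order in~$w$.

\begin{definition}
\label{def:walk}
Let $d\geq2$ and write $d+2=(1b_h\cdots b_0)_2$, so that $h\geq1$. Put
\[
  x_j=\stay^{b_j}\up\quad(0\leq j<h),\qquad x_h=\stay^{b_h}.
\]
A \emph{$d$-walk} is a closed word~$w$ such that
\[
  \tau_0(w)\in x_0^+
  \qquad\text{and}\qquad
  \tau_j(w)\in(x_jx_j\down)^+\quad\text{for }1\leq j\leq h.
\]
\end{definition}

For instance, $11+2=(1101)_2$ gives $x_0=\stay\up$, $x_1=\up$, and
$x_2=\stay$. The word $\mathtt{SUUSSDUSSDD}$ is an $11$-walk, as one sees by
placing each letter on the row of its level:
\[
\begin{array}{c|ccccccccccc}
\tau_2 &       &     &     & \stay & \stay & \down &     & \stay & \stay & \down & \\
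\tau_1 &       &     & \up &       &       &       & \up &       &       &       & \down\\
\tau_0 & \stay & \up &     &       &       &       &     &       &       &       &
\end{array}
\]
A $d$-walk never leaves the interval $[0,h]$, because $\tau_0$ contains
no~$\down$ and $\tau_h$ contains no~$\up$.

\begin{lemma}
\label{lem:lengths}
The lengths of the $d$-walks are exactly the positive multiples of~$d$.
\end{lemma}

\begin{proof}
Let $w$ be a $d$-walk, with $\tau_0(w)=x_0^k$ and
$\tau_j(w)=(x_jx_j\down)^{r_j}$ for $1\leq j\leq h$. A closed walk steps down
from~$j$ as often as it steps up from~$j-1$. Hence $r_1=k$, and
$r_j=2r_{j-1}$ for $2\leq j\leq h$. So level~$j$ carries $k2^j$ copies
of~$x_j$, for $0\leq j\leq h$. It follows that $w$ has $k\sum_{j\leq h}b_j2^j$
letters~$\stay$, that it has $k\sum_{j<h}2^j=k(2^h-1)$ letters~$\up$, and that
it has as many letters~$\down$ as letters~$\up$. Therefore
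\[
  |w|=k\Bigl(\sum_{j=0}^{h}b_j2^j+2^{h+1}-2\Bigr)=kd.
\]

It remains to see that every $k\geq1$ occurs. Define closed words by
\[
  w_h=x_h,\qquad w_i=x_i\,w_{i+1}w_{i+1}\,\down\quad(0\leq i<h).
\]
By downward induction, none of them goes below~$0$, and $\tau_0(w_i)=x_i$.
Inside~$w_i$ the two copies of~$w_{i+1}$ are raised by one level, so
\[
  \tau_1(w_i)=x_{i+1}x_{i+1}\down
  \qquad\text{and}\qquad
  \tau_j(w_i)=\tau_{j-1}(w_{i+1})^2\quad(j\geq2).
\]
Thus, for $1\leq j\leq h$, the trace $\tau_j(w_0)$ is a positive power of
$\tau_1(w_{j-1})=x_jx_j\down$. Hence $w_0^k$ is a $d$-walk whose trace at
level~$0$ is~$x_0^k$.
\end{proof}

\section{Doubly exponential gap from \texorpdfstring{2DFA+cg}{2DFA+cg} to 1DFA}
\label{sec:gap}

\subsection{A small 2DFA+cg for \texorpdfstring{$\Div_K$}{Div(K)}}

Whatever $d$ is, the traces in Definition~\ref{def:walk} belong to the six
pairwise disjoint regular languages
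\[
  x^+\ \text{ for }x\in\{\up,\stay\up\},
  \qquad
  (xx\down)^+\ \text{ for }x\in\{\varepsilon,\stay,\up,\stay\up\}.
\]
Let $\mathcal F$ be the product of six complete \owdfa s for these languages.
It has a constant number~$f$ of states, and its state after reading a word
tells which of the six, if any, contains the word. Our automaton
runs~$\mathcal F$ on the traces, one after the other.

\begin{lemma}
\label{lem:automaton}
For every $K\geq2$, there is a sweeping \twdfa{} over~$\Gamma$ with $O(\log K)$
states that accepts exactly the empty word and the $d$-walks with
$2\leq d\leq K$.
\end{lemma}

\begin{proof}
Let $K+2=(\kappa_m\cdots\kappa_0)_2$, where $m=\lfloor\log_2(K+2)\rfloor$. The
automaton keeps a counter $c\in[-m,m]$ in its finite control, and rejects if
$c$ is about to leave this range.

A \emph{pass} puts $\mathcal F$ in its initial state and reads the input~$w$
from left to right. At each letter, it first feeds the letter to~$\mathcal F$
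if $c=0$. It then decrements~$c$ if the letter is~$\up$, and increments~$c$ if
the letter is~$\down$. If a pass starts with $c=j$, then $c=j-\ell$ whenever
the walk is at~$\ell$. Consequently:
\begin{equation}
\label{eq:pass}
  \text{the pass feeds $\tau_j(w)$ to $\mathcal F$, and it ends with $c=j$
  if and only if $w$ is closed.}
\end{equation}
The automaton executes Procedure~\ref{proc:walk}, returning
to~$\triangleright$ between passes. The bit~$g$ serves to compare $d+2$ with
$K+2$.

\begin{algorithm}[t]
\caption{Accepts $\varepsilon$ and the $d$-walks with $2\leq d\leq K$.}
\label{proc:walk}
\lIf{$w=\varepsilon$}{\Accept}
$c\gets0$;\quad $g\gets0$;\quad make a pass\;
\lIf{$c\neq0$}{\Reject}
find $x\in\{\up,\stay\up\}$ such that $\mathcal F$ has read a word of $x^+$;
  \Reject{} if there is none\;
\Loop{}{
  $b\gets$ the number of letters $\stay$ in $x$\;
  \lIf{$b\neq\kappa_c$}{$g\gets b$}
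  \lIf{$x$ \textnormal{contains no} $\up$}{leave the loop}
  $c\gets c+1$;\quad make a pass\;
  find $x\in\{\varepsilon,\stay,\up,\stay\up\}$ such that $\mathcal F$ has
    read a word of $(xx\down)^+$; \Reject{} if there is none\;
}
\leIf{$\lfloor(K+2)/2^{c+1}\rfloor\geq1+g$}{\Accept}{\Reject}
\end{algorithm}

\emph{Correctness.}
Let $w\neq\varepsilon$. By~\eqref{eq:pass}, the test $c\neq0$ rejects the words
that are not closed, and on a closed word the successive passes examine
$\tau_0(w),\tau_1(w),\dots$, ending with $c=0,1,\dots$ respectively. The tests
on these traces are those of Definition~\ref{def:walk}. So, barring counter
overflow, the procedure leaves the loop with $c=h$, having found the bits
$b_0,\dots,b_h$, if and only if $w$ is a $d$-walk with
$d+2=(1b_h\cdots b_0)_2$. Here $h\geq1$, since the first~$x$ contains~$\up$.

At that point $g=1$ if and only if
$(b_h\cdots b_0)_2>(\kappa_h\cdots\kappa_0)_2$, because $g$ records the most
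significant disagreement. The remaining high digits form the number~$1$ in
$d+2$, and the number $q=\lfloor(K+2)/2^{h+1}\rfloor$ in $K+2$. Hence $d\leq K$
if and only if $q\geq1+g$, which is the final test. Lastly, a $d$-walk with
$d\leq K$ causes no overflow: it stays in $[0,h]$ and each pass starts with
$c\in[0,h]$, so $|c|\leq h<m$ throughout.

\emph{Size.}
A state consists of $c$, $g$, a state of~$\mathcal F$, and one of three modes:
first pass, later pass, or return to~$\triangleright$. Everything the procedure
does at the end of a pass depends on this state alone. It is thus a single
transition on~$\triangleleft$, or a halt in a state that is declared final
exactly when the procedure accepts. In particular, $x$ and~$b$ need not be
stored. A separate initial state, which is final and never re-entered, takes
care of~$\varepsilon$. This makes $6f(2m+1)+1$ states, and the head turns only
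on the endmarkers.
\end{proof}

\subsection{Lower bound}

The size of the minimum \owdfa{} is found by distinguishing residues.

\begin{lemma}
\label{lem:1dfa}
For every $K\geq2$, the minimum \owdfa{} for $\Div_K$ has $K\#$ states.
\end{lemma}

\begin{proof}
We have $a^N\in\Div_K$ if and only if some prime $p\leq K$ divides~$N$. This
depends only on $N$ modulo~$K\#$, so a cycle of $K\#$ states suffices.

Conversely, let $0\leq i<j<K\#$. Some prime $p\leq K$ does not divide $j-i$. By
the Chinese remainder theorem, there is $t\geq0$ with $i+t\equiv0\pmod p$ and
$j+t\equiv1\pmod{p'}$ for every other prime $p'\leq K$. Then
$a^{i+t}\in\Div_K$, whereas no prime up to~$K$ divides $j+t$. So $a^i$
and~$a^j$ lead to different states in every \owdfa{} for~$\Div_K$.
\end{proof}

To turn the exact value into an explicit bound we proceed as in~\cite{GPT25},
using the inequality of Rosser and Schoenfeld~\cite[Formula~(3.16)]{RS62}:
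\begin{equation}
\label{eq:RS}
  \ln(K\#)>K\Bigl(1-\frac1{\ln K}\Bigr)\qquad\text{for all }K\geq41.
\end{equation}

\begin{lemma}
\label{lem:primorial}
For every $n\geq0$, we have $K_n\#>2^{2^nn}$.
\end{lemma}

\begin{proof}
If $n\geq4$ then $K_n\geq81>e^4$, so \eqref{eq:RS} gives
$\ln(K_n\#)>\frac34K_n>2^nn\ln2$. For $n=0,1,2,3$ we have $K_n=2,5,13,33$, and
\[
  2\#=2>2^0,\quad 5\#=30>2^2,\quad 13\#=30030>2^8,\quad
  33\#>30030\cdot17\cdot19\cdot23>2^{24}.\qedhere
\]
\end{proof}

Putting the lemmas together yields the main theorem of~\cite{GPT25}, with a
slightly stronger first item.

\begin{theorem}
\label{thm:main}
For every $n\geq0$, the language
$\M_n=\{a^{kd}\mid k\geq0,\ 1<d\leq2^n(n+1)+1\}$ has the following properties.
\begin{enumerate}
\item It is recognized by a sweeping \twdfacg{} with $O(n)$ states and $3$
  annotation symbols.
\item Its minimum \owdfa{} has exactly $(2^n(n+1)+1)\#$ states, and this number
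  exceeds~$2^{2^nn}$.
\end{enumerate}
\end{theorem}

\begin{proof}
View the automaton of Lemma~\ref{lem:automaton}, for $K=K_n$, as a unary
\twdfacg{} with annotation alphabet $\{\up,\down,\stay\}$. By
Lemma~\ref{lem:lengths}, it recognizes $\Div_{K_n}=\M_n$. Since
$K_n\leq4^n+1$, it has $O(n)$ states. The second item is given by
Lemmas~\ref{lem:1dfa} and~\ref{lem:primorial}.
\end{proof}

\end{document}
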